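\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{manualinner}{Theorem}
\newenvironment{manualtheorem}[1]{\renewcommand\themanualinner{#1}\manualinner}{\endmanualinner}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LLT}{\mathrm{LLT}}
\newcommand{\AN}{\mathrm{AN}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Mid}{\mathsf{Mid}}
\newcommand{\spn}{\mathsf{sp}}
\newcommand{\NN}{\mathbb{N}}

\title{Chromatic functions, chordal graphs and the range of elementary positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Adderio, Riccardi and Siconolfi asked which properties of the chromatic quasisymmetric functions of unit interval orders survive for arbitrary interval orders. We study this question for all chordal graphs labelled by a perfect elimination order. To such a graph $G$ we attach a number $\delta(G)$. We prove that symmetry, $e$-positivity, the forest formula of Abreu and Nigro and the description by GKM theory hold in every degree below $\delta(G)$, and that they all fail in degree $\delta(G)$.

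We deduce that there is a quasisymmetric refinement of the elementary basis in which all these functions have coefficients in $\NN[q]$. From degree four on, no such refinement specializes to a basis at $q=1$. For the shifted LLT functions there is one that does not depend on $q$. Finally we prove the three conjectures of those authors on the type 1 quasisymmetric power sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The chromatic quasisymmetric function $\chi_G[X;q]$ of Shareshian and Wachs \cite{SW} is a $q$-analogue of Stanley's chromatic symmetric function \cite{St95}. It is best understood for \emph{Dyck graphs}, the naturally labelled incomparability graphs of unit interval orders. For these graphs Hikita \cite{Hi} proved $e$-positivity at $q=1$, settling the Stanley--Stembridge conjecture. The coefficientwise statement conjectured by Shareshian and Wachs was proved in a recent preprint of OpenAI \cite{OAI}. We collect the facts that we will use; the notation is explained in Section~\ref{sec:qsym}.

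\begin{theorem}\label{thm:known}
Let $G$ be a Dyck graph.
\begin{enumerate}
\item[(a)] $\chi_G[X;q]$ is symmetric \cite{SW}, and its coefficients in the elementary basis lie in $\NN[q]$ \cite{OAI}.
\item[(b)] $\LLT_G[X;q+1]$ is symmetric, and its coefficients in the elementary basis lie in $\NN[q]$ \cite{DA,AS22}.
\item[(c)] $\omega\chi_G[X;q]$ equals the sum $\AN_G$ over increasing spanning forests \cite{AN}.
\item[(d)] $\omega\chi_G[X;q]$ equals the graded Frobenius characteristic $\mathrm{ch}_q H_G$ of the GKM ring of $G$, which is the cohomology of a Hessenberg variety \cite{BC,GP}.
\end{enumerate}
\end{theorem}

D'Adderio, Riccardi and Siconolfi \cite{DRS} replaced unit interval orders by arbitrary interval orders. The functions of the resulting \emph{interval graphs} are in general only quasisymmetric. In \cite[Section~12]{DRS} they ask for an analogue of each part of Theorem~\ref{thm:known}. For (a) and (b) they ask specifically for a quasisymmetric refinement of the elementary basis in which positivity persists. In \cite[Section~11]{DRS} they also conjecture expansions in the type 1 quasisymmetric power sums $\Psi_\alpha$ of \cite{BDHMN}.

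We work with the larger class of \emph{elimination graphs}, in which the smaller neighbours of each vertex form a clique. Every chordal graph has such a labelling. A \emph{fork} is a triple $i<j<k$ such that $i$ is adjacent to $j$ and $k$, but $j$ is not adjacent to $k$. Its \emph{span} is the number of neighbours of $k$ lying strictly between $i$ and $k$. Let $\delta(G)$ be the least span of a fork, with $\delta(G)=\infty$ if there is no fork. Our first result says that this number measures exactly how much of Theorem~\ref{thm:known} survives.

\begin{manualtheorem}{\ref{thm:range}}
Let $G=([n],E)$ be an elimination graph and $\delta=\delta(G)$. For $m<\delta$, the coefficient of $q^m$ in $\chi_G[X;q]$ is symmetric and $e$-positive, and
\[\omega\chi_G[X;q]\equiv \AN_G\equiv \mathrm{ch}_qH_G \pmod{q^\delta}.\]
If $\delta<\infty$, the coefficient of $q^\delta$ in $\chi_G[X;q]$ is not symmetric. The coefficient of $q^m$ in $\LLT_G[X;q+1]$ is symmetric if and only if $m\le1$ or $m>|E|-\delta$, and then it is $e$-positive.
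\end{manualtheorem}

The failure of symmetry is detected by a single linear functional, which has a constant sign on the whole class after division by $1-q$ (Theorem~\ref{thm:fundamental}). This lets us answer the two questions on refinements. We use the word in the sense in which the $\Psi_\alpha$ refine the power sums: the basis elements indexed by the rearrangements of $\lambda$ add up to $e_\lambda$.

\begin{manualtheorem}{\ref{thm:refinement}}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] There is a refinement of the elementary basis in degree $n$, with coefficients in $(1-q)^{-1}\mathbb{Z}[q]$, in which $\chi_G[X;q]$ has coefficients in $\NN[q]$ for every elimination graph $G$ on $[n]$.
\item[(b)] There is a refinement with integer coefficients in which $\LLT_G[X;q+1]$ has coefficients in $\NN[q]$ for every elimination graph $G$ on $[n]$.
\item[(c)] For $n\ge4$, no refinement that specializes to a basis at $q=1$ has the positivity property in \textup{(a)}, even for interval graphs.
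\end{enumerate}
\end{manualtheorem}

Our last result establishes Conjectures 11.1, 11.3 and 11.4 of \cite{DRS}. It holds well beyond interval graphs.

\begin{manualtheorem}{\ref{thm:psi}}
Let $G$ be the incomparability graph of a naturally labelled poset on $[n]$. For every acyclic orientation $\theta$ of $G$,
\[\omega Q_\theta=\sum_{\alpha\vDash n}\frac{\Psi_\alpha}{z_\alpha}\,\#\{\sigma\in\mathcal{N}_{G,\alpha}\mid\theta(\sigma)=\theta\}.\]
Consequently
\[\omega\chi_G[X;q]=\sum_{\alpha\vDash n}\frac{\Psi_\alpha}{z_\alpha}\sum_{\sigma\in\mathcal{N}_{G,\alpha}}q^{\widetilde{\mathsf{inv}}_G(\sigma)}.\]
\end{manualtheorem}

These results have limits. Theorems~\ref{thm:range} and~\ref{thm:refinement} extend Theorem~\ref{thm:known} by using it, so they give no new proof of the Shareshian--Wachs conjecture. The bases in Theorem~\ref{thm:refinement} are built for the purpose and are not canonical. We do not settle the finer positivity conjectures recalled in Section~\ref{sec:comments}.

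For Dyck graphs, the low degree cohomology of Hessenberg varieties was studied by Kiem and Lee \cite{KL}. GKM rings of general graphs were studied by Lesnevich \cite{Le}, and the symmetry of $\chi_G[X;q]$ for general graphs by Gillespie, Pappe and Salois \cite{GPS}. The cancellation in Section~\ref{sec:formula} is in the spirit of the proof of symmetry in \cite{SW} and of the local flips of Hwang \cite{Hw}. Theorem~\ref{thm:psi} combines a formula of Alexandersson and Sulzgruber \cite{AS21} with the lexicographic normal form for partially commuting letters \cite{AK}. We include short proofs of both.

The article is organized as follows. Section~\ref{sec:graphs} attaches a Dyck graph to each elimination graph, and Section~\ref{sec:qsym} fixes the algebraic notation. Section~\ref{sec:low} compares the two graphs in low degree. Section~\ref{sec:formula} computes the obstruction to symmetry. Section~\ref{sec:main} proves Theorems~\ref{thm:range} and~\ref{thm:refinement}, and Section~\ref{sec:psi} proves Theorem~\ref{thm:psi}. Section~\ref{sec:comments} lists some open questions.

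\section{Elimination graphs}\label{sec:graphs}

Graphs are simple, with vertex set $[n]=\{1,\dots,n\}$, and we write edges as pairs $(i,k)$ with $i<k$. As in \cite{DRS}, $G=([n],E)$ is an \emph{interval graph} if $(i,k)\in E$ and $i<j<k$ imply $(i,j)\in E$. It is a \emph{Dyck graph} if they also imply $(j,k)\in E$.

\begin{definition}
We call $G$ an \emph{elimination graph} if $(i,k),(j,k)\in E$ and $i<j$ imply $(i,j)\in E$. For an edge $(i,k)$ of such a graph, set
\[\Mid(i,k):=\{l\mid i<l<k,\ (l,k)\in E\},\qquad \spn(i,k):=|\Mid(i,k)|.\]
For $d\in\NN\cup\{\infty\}$, the \emph{truncation} $G^{(d)}=([n],E^{(d)})$ keeps the edges $e$ with $\spn(e)<d$.
\end{definition}

Every interval graph is an elimination graph. Note that each element of $\Mid(i,k)$ is adjacent to both $i$ and $k$. In $G^{(d)}$ each vertex keeps its $d$ largest neighbours among the smaller ones, or all of them if it has fewer.

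A \emph{fork} is a triple $(i,j,k)$ with $i<j<k$, $(i,j),(i,k)\in E$ and $(j,k)\notin E$. Its span is $\spn(i,k)$, and $\delta(G)$ is the least span of a fork.

\begin{example}\label{ex:graph}
For $n\ge3$, remove the edge $(2,n)$ from the complete graph. The result is an interval graph whose only fork is $(1,2,n)$, so $\delta=n-3$. In the truncation $G^{(\delta)}$, two vertices are adjacent when they differ by at most $n-3$.
\end{example}

\begin{lemma}\label{lem:truncation}
If $G$ is an elimination graph and $\delta=\delta(G)$, then $G^{(\delta)}$ is an elimination graph without forks.
\end{lemma}
\begin{proof}
Let $(i,k)\in E^{(\delta)}$. Since no fork has span less than $\delta$, every neighbour of $i$ strictly between $i$ and $k$ belongs to $\Mid(i,k)$.

Let $j$ be such a neighbour. Then $(j,k)\in E$ and $\spn(j,k)<\spn(i,k)$, so $(j,k)\in E^{(\delta)}$. Hence $G^{(\delta)}$ has no forks.

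Now let $(j,k)\in E^{(\delta)}$ with $i<j$. Then $(i,j)\in E$. Each element of $\Mid(i,j)$ is a neighbour of $i$, so $\Mid(i,j)\subseteq\Mid(i,k)$. Therefore $(i,j)\in E^{(\delta)}$.
\end{proof}

The next lemma is well known.

\begin{lemma}\label{lem:dyck}
An elimination graph without forks can be turned into a Dyck graph by a renumbering that preserves the order inside each connected component.
\end{lemma}
\begin{proof}
Two nonadjacent neighbours of a vertex can be neither both smaller nor both larger than it. So every induced path is monotone. Renumber so that the components are intervals. If $i$ and $i+1$ are in the same component, a shortest path between them is monotone, so they are adjacent.

Let $(i,k)$ be an edge with $k>i+1$. The edge $(i,i+1)$ and the absence of forks give the edge $(i+1,k)$. The edge $(k-1,k)$ and the elimination property give the edge $(i,k-1)$. Induction on $k-i$ completes the proof.
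\end{proof}

We denote by $D(G)$ a Dyck graph obtained in this way from $G^{(\delta(G))}$.

Given $W\subseteq E$, we say that an edge $(i,k)$ is \emph{supported} by $W$ if, for every $l\in\Mid(i,k)$, at least one of $(i,l)$ and $(l,k)$ lies in $W$.

\begin{lemma}\label{lem:support}
Let $G$ be an elimination graph, $d\in\NN$ and $W\subseteq E$. Suppose that every edge of $W$ is supported by $W$ and that $|W\cap E^{(d)}|<d$. Then every edge supported by $W$ lies in $E^{(d)}$. In particular $W\subseteq E^{(d)}$.
\end{lemma}
\begin{proof}
Otherwise, choose a supported edge $(i,k)\notin E^{(d)}$ with $k-i$ minimal. The elements of $\Mid(i,k)$ provide at least $d$ distinct edges of $W$. These edges are supported and shorter than $(i,k)$, so they lie in $E^{(d)}$. This is a contradiction.
\end{proof}

\section{Symmetric and quasisymmetric functions}\label{sec:qsym}

We refer to \cite[Chapter~7]{EC2} for background. Let $\QSym_n$ be the space of quasisymmetric functions of degree $n$ over $\mathbb{Q}(q)$, with monomial basis $M_\alpha$ and fundamental basis $L_{n,S}$. The involution $\omega$ sends $L_{n,S}$ to $L_{n,S'}$, where $S'=\{i\in[n-1]\mid n-i\notin S\}$. It restricts to the usual involution of symmetric functions. We write $\lambda(\alpha)$ for the partition obtained by sorting a composition $\alpha$, and $[B]f$ for the coefficient in $f$ of a basis element $B$.

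\begin{definition}
A \emph{refinement of the elementary basis} in degree $n$ is a basis $\{\mathcal{E}_\alpha\mid\alpha\vDash n\}$ of $\QSym_n$ such that
\[\sum_{\lambda(\alpha)=\lambda}\mathcal{E}_\alpha=e_\lambda\qquad\text{for every }\lambda\vdash n.\]
\end{definition}

For any refinement and any symmetric $f$ we then have
\begin{equation}\label{eq:symcoeff}
[\mathcal{E}_\alpha]f=[e_{\lambda(\alpha)}]f.
\end{equation}

We now define the four objects in Theorem~\ref{thm:known} for an arbitrary graph $G=([n],E)$.

\smallskip
For a coloring $\kappa:[n]\to\mathbb{Z}_{>0}$, put $x_\kappa=\prod_i x_{\kappa(i)}$ and
\[W(\kappa):=\{(i,k)\in E\mid\kappa(i)\le\kappa(k)\}.\]
A coloring is \emph{proper} if adjacent vertices have different colors. The functions of \cite{DRS} are
\[\chi_G[X;q]=\sum_{\kappa\text{ proper}}q^{|W(\kappa)|}x_\kappa,\qquad
\LLT_G[X;q]=\sum_{\kappa}q^{|E|-|W(\kappa)|}x_\kappa.\]
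It is convenient to set $\LLT^*_G:=\sum_\kappa q^{|W(\kappa)|}x_\kappa=q^{|E|}\LLT_G[X;q^{-1}]$.

\smallskip
In an \emph{increasing spanning forest} $F$ of $G$, each vertex $k$ either is a root or is joined to a parent $p(k)<k$ by an edge of $G$. We order the trees by their roots, and let $\lambda(F)$ be the partition given by their sizes. Let $W(F)$ be the set of edges $(i,k)\in E$ such that either
\begin{itemize}
\item the tree of $i$ comes after the tree of $k$, or
\item $i$ and $k$ are in the same tree and $p(k)<i$.
\end{itemize}
Then $|W(F)|$ is the weight of Abreu and Nigro. Define symmetric functions $\varrho_m$ with coefficients in $\mathbb{Z}[q]$ by
\[(1+q+\dots+q^{m-1})h_m=\sum_{i=1}^m\varrho_ih_{m-i},\]
and set $\varrho_\lambda=\prod_i\varrho_{\lambda_i}$. The forest sum is
\[\AN_G:=\sum_Fq^{|W(F)|}\varrho_{\lambda(F)}.\]

\smallskip
Let $s_{ik}$ be the transposition of $i$ and $k$. The ring of \emph{splines} $\mathcal{M}_G$ consists of the maps $f:\mathfrak{S}_n\to\mathbb{C}[t_1,\dots,t_n]$ such that
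\begin{equation}\label{eq:gkm}
t_{w(i)}-t_{w(k)}\ \text{ divides }\ f(w)-f(ws_{ik})\quad\text{for all }w\in\mathfrak{S}_n,
\end{equation}
for every edge $(i,k)$. It is graded by polynomial degree. The group $\mathfrak{S}_n$ acts by $(vf)(w)=v\big(f(v^{-1}w)\big)$, where $v$ permutes the $t_i$. The \emph{GKM ring} is $H_G:=\mathcal{M}_G/(t_1,\dots,t_n)\mathcal{M}_G$. We write $\mathrm{ch}_qH_G=\sum_mq^m\,\mathrm{ch}(H_G^m)$, where $\mathrm{ch}$ is the Frobenius characteristic.

\smallskip
None of $\chi_G$, $\LLT_G$, $\AN_G$ and $\mathrm{ch}_qH_G$ changes under a renumbering that preserves the order inside each component. For the first three this is clear from the definitions. For the last, a renumbering acts on splines by a right translation, which commutes with the action of $\mathfrak{S}_n$. By Lemma~\ref{lem:dyck}, Theorem~\ref{thm:known} therefore applies to every elimination graph without forks.

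\section{Colorings, forests and splines}\label{sec:low}

In this section $G$ is an elimination graph and $d\in\NN$. We show that the edges of span at least $d$ play no role in degrees below $d$.

\begin{proposition}\label{prop:colorings}
We have $\chi_G\equiv\chi_{G^{(d)}}$ and $\LLT^*_G\equiv\LLT^*_{G^{(d)}}$ modulo $q^d$.
\end{proposition}
\begin{proof}
Fix a coloring $\kappa$ and let $W=W(\kappa)$, computed in $G$. If $\kappa(i)\le\kappa(k)$, then for every $l$ we have $\kappa(i)\le\kappa(l)$ or $\kappa(l)\le\kappa(k)$. So every edge of $W$ is supported by $W$.

If $|W\cap E^{(d)}|\ge d$, then $\kappa$ contributes a multiple of $q^d$ to each of the four sums. Otherwise $W\subseteq E^{(d)}$ by Lemma~\ref{lem:support}, so $\kappa$ has the same weight for both graphs. All monochromatic edges lie in $W$, so in this case $\kappa$ is proper for $G$ if and only if it is proper for $G^{(d)}$.
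\end{proof}

\begin{proposition}\label{prop:forests}
We have $\AN_G\equiv\AN_{G^{(d)}}$ modulo $q^d$.
\end{proposition}
\begin{proof}
Let $F$ be an increasing spanning forest of $G$ and let $W=W(F)$. We claim that every edge $(i,k)$ of $W$ or of $F$ is supported by $W$. Let $l\in\Mid(i,k)$. In both cases the tree of $i$ does not come before the tree of $k$. There are three possibilities.
\begin{itemize}
\item The tree of $l$ comes before that of $i$. Then $(i,l)\in W$.
\item The tree of $l$ comes after that of $k$. Then $(l,k)\in W$.
\item The three vertices lie in one tree. Then $p(k)\le i<l$, so $(l,k)\in W$.
\end{itemize}
This proves the claim.

If $|W\cap E^{(d)}|<d$, Lemma~\ref{lem:support} shows that $F$ is a forest of $G^{(d)}$ and has the same weight in both graphs. All other forests contribute multiples of $q^d$ to both sums.
\end{proof}

\begin{proposition}\label{prop:splines}
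The rings $\mathcal{M}_G\subseteq\mathcal{M}_{G^{(d)}}$ coincide in degrees below $d$. Hence $\mathrm{ch}_qH_G\equiv\mathrm{ch}_qH_{G^{(d)}}$ modulo $q^d$.
\end{proposition}
\begin{proof}
Let $f\in\mathcal{M}_{G^{(d)}}$ be homogeneous of degree less than $d$. We prove \eqref{eq:gkm} for each edge $(i,k)\in E\setminus E^{(d)}$ by induction on $k-i$.

Fix $w$, and let $g$ be the restriction of $f(w)-f(ws_{ik})$ to the hyperplane $t_{w(i)}=t_{w(k)}$. For $l\in\Mid(i,k)$, condition \eqref{eq:gkm} holds for the shorter edges $(i,l)$ and $(l,k)$. Since $s_{ik}=s_{il}s_{lk}s_{il}$, the polynomials $f(w)$ and $f(ws_{ik})$ agree on the subspace $t_{w(i)}=t_{w(l)}=t_{w(k)}$. So $g$ is divisible by at least $d$ pairwise nonproportional linear forms. Its degree is less than $d$, so $g=0$.

The second statement follows because $H_G^m$ depends only on the components of $\mathcal{M}_G$ of degrees $m-1$ and $m$.
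\end{proof}

\section{A fundamental formula}\label{sec:formula}

Let $n\ge3$. For $f\in\QSym_n$ define
\[Z(f):=[M_{(2,1^{n-2})}]f-[M_{(1^{n-2},2)}]f.\]
This linear functional vanishes on symmetric functions.

For a three-element set $T\subseteq[n]$, call \emph{blocks} the set $T$ and the singletons outside $T$. Given a linear order $\pi$ of the blocks, let $w(T,\pi)$ be the number of edges $(a,b)$ such that the block of $a$ strictly precedes the block of $b$. The \emph{fork polynomial} of $G$ is
\[\varphi_G(q):=\sum_{T\text{ a fork}}\ \sum_\pi q^{w(T,\pi)}\in\NN[q].\]

\begin{theorem}\label{thm:fundamental}
For every elimination graph $G=([n],E)$ with $n\ge3$,
\[Z(\chi_G)=(1-q^2)\,\varphi_G(q),\qquad Z(\LLT^*_G)=(1-q)^2\,\varphi_G(q).\]
\end{theorem}
\begin{proof}
Suppose first that $n=3$. If $G$ has no fork, both functions are symmetric and $\varphi_G=0$. Otherwise $E=\{(1,2),(1,3)\}$ and $\varphi_G=1$. The coefficients of $M_{(2,1)}$ and $M_{(1,2)}$ are $1$ and $q^2$ in $\chi_G$. They are $1+2q^2$ and $q^2+2q$ in $\LLT_G^*$. Both formulas follow.

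For general $n$, put $\alpha^r=(1^r,2,1^{n-2-r})$, so that
\[Z(f)=\sum_{r=0}^{n-3}\big([M_{\alpha^r}]f-[M_{\alpha^{r+1}}]f\big).\]
A coloring of content $\alpha^r$ or $\alpha^{r+1}$ consists of the following data:
\begin{itemize}
\item the set $T$ of the three vertices colored $r+1$ or $r+2$;
\item an order $\pi$ of the blocks, with $T$ in position $r+1$;
\item a coloring of $T$ of content $(2,1)$ or $(1,2)$, respectively.
\end{itemize}
The edges not contained in $T$ are properly colored, and exactly $w(T,\pi)$ of them lie in $W(\kappa)$, whatever the coloring of $T$. Summing over $r$ gives
\[Z(\chi_G)=\sum_{T}\sum_\pi q^{w(T,\pi)}Z(\chi_{G[T]}),\]
where $T$ runs over all three-element sets and $G[T]$ carries the induced order. The same identity holds for $\LLT^*$. Each $G[T]$ is an elimination graph, so the case $n=3$ finishes the proof.
\end{proof}

\begin{example}
Take $n=4$ in Example~\ref{ex:graph}. The only fork is $T=\{1,2,4\}$. Placing $3$ before $T$ gives $w=1$, and placing it after gives $w=2$. So $\varphi_G=q+q^2$. Directly, the coefficients of $M_{(2,1,1)}$ and $M_{(1,1,2)}$ in $\chi_G$ are $q+q^2$ and $q^3+q^4$.
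\end{example}

\begin{lemma}\label{lem:lowest}
If $\delta=\delta(G)<\infty$, the lowest term of $\varphi_G(q)$ has degree $\delta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:truncation} and Proposition~\ref{prop:colorings}, $\chi_G$ is symmetric modulo $q^\delta$. Theorem~\ref{thm:fundamental} then shows that $q^\delta$ divides $\varphi_G$.

Choose a fork $(i,j,k)$ of span $\delta$, with $j$ as small as possible for the given $i$ and $k$. We claim that $\Mid(i,j)$ is empty. An element $l$ of this set would be adjacent to $i$, and hence to $k$ by the minimality of $j$. Then $(l,j,k)$ would be a fork of span less than $\delta$.

Let $T=\{i,j,k\}$ and order the blocks as follows: first the vertices outside $T$ that exceed $i$, in decreasing order, then $T$, then the vertices smaller than $i$, in decreasing order. The edges counted by $w(T,\pi)$ are the $(l,j)$ with $l\in\Mid(i,j)$ and the $(l,k)$ with $l\in\Mid(i,k)$. So $w(T,\pi)=\delta$.
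\end{proof}

\section{The main theorems}\label{sec:main}

\begin{theorem}\label{thm:range}
Let $G=([n],E)$ be an elimination graph and $\delta=\delta(G)$. For $m<\delta$, the coefficient of $q^m$ in $\chi_G[X;q]$ is symmetric and $e$-positive, and
\[\omega\chi_G[X;q]\equiv \AN_G\equiv \mathrm{ch}_qH_G \pmod{q^\delta}.\]
If $\delta<\infty$, the coefficient of $q^\delta$ in $\chi_G[X;q]$ is not symmetric. The coefficient of $q^m$ in $\LLT_G[X;q+1]$ is symmetric if and only if $m\le1$ or $m>|E|-\delta$, and then it is $e$-positive.
\end{theorem}
\begin{proof}
If $\delta=\infty$, the congruences are equalities and everything follows from Lemma~\ref{lem:dyck} and Theorem~\ref{thm:known}. Assume $\delta<\infty$, and let $D=D(G)$.

By Propositions~\ref{prop:colorings}, \ref{prop:forests} and~\ref{prop:splines}, each of $\chi_G$, $\AN_G$ and $\mathrm{ch}_qH_G$ agrees modulo $q^\delta$ with the corresponding object for $D$. Parts (a), (c) and (d) of Theorem~\ref{thm:known} give the first assertions. By Theorem~\ref{thm:fundamental} and Lemma~\ref{lem:lowest}, $Z$ does not vanish on the coefficient of $q^\delta$ in $\chi_G$, so this coefficient is not symmetric.

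For the LLT function, we have
\[\LLT_G[X;q+1]=\sum_\kappa x_\kappa\prod_{(i,k)\in E}\big(1+q\cdot\mathbf{1}_{\kappa(i)>\kappa(k)}\big).\]
So the coefficients of $q^0$ and $q^1$ are $e_1^n$ and $|E|\,e_2e_1^{n-2}$.

The congruence for $\LLT^*$ in Proposition~\ref{prop:colorings} shows that
\[\LLT_G[X;q+1]-(1+q)^{|E|-|E(D)|}\,\LLT_D[X;q+1]\]
has degree at most $|E|-\delta$ in $q$. By Theorem~\ref{thm:known}(b), the coefficients of $q^m$ in $\LLT_G[X;q+1]$ with $m>|E|-\delta$ are therefore symmetric and $e$-positive.

Finally, Theorem~\ref{thm:fundamental} gives
\begin{equation}\label{eq:ZLLT}
Z(\LLT_G[X;q+1])=q^2\sum_{T\text{ a fork}}\sum_\pi(1+q)^{|E|-2-w(T,\pi)}.
\end{equation}
All exponents here are nonnegative, since two edges lie inside $T$. By Lemma~\ref{lem:lowest} one of the summands is $q^2(1+q)^{|E|-2-\delta}$. So the coefficient of $q^m$ in \eqref{eq:ZLLT} is at least $1$ for $2\le m\le|E|-\delta$. In these degrees symmetry fails.
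\end{proof}

Since $\AN_G$ and $\mathrm{ch}_qH_G$ are always symmetric, neither agrees with $\omega\chi_G$ in degree $\delta$ when $\delta<\infty$.

We turn to refinements. Fix $n\ge3$ and define
\[\mathcal{E}^0_\alpha:=\begin{cases}M_\alpha&\text{if $\alpha$ is not a partition},\\[1mm]
e_\alpha-\displaystyle\sum_{\beta\ne\alpha,\ \lambda(\beta)=\alpha}M_\beta&\text{if $\alpha$ is a partition}.\end{cases}\]
The monomial symmetric functions, together with the $M_\alpha$ indexed by non-partitions, form a $\mathbb{Z}$-basis of the integral quasisymmetric functions of degree $n$. This remains true when the monomial symmetric functions are replaced by the $e_\lambda$. So $\{\mathcal{E}^0_\alpha\}$ is a $\mathbb{Z}$-basis, and it refines the elementary basis by construction.

Put $S:=\sum_{\lambda\vdash n}e_\lambda=\sum_{\alpha\vDash n}\mathcal{E}^0_\alpha$. For $c\in\mathbb{Q}(q)$, set
\[\mathcal{E}^c_\alpha:=\mathcal{E}^0_\alpha-c\,Z(\mathcal{E}^0_\alpha)\,S.\]

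\begin{lemma}\label{lem:shear}
For every $c$, the family $\{\mathcal{E}^c_\alpha\}$ is a refinement of the elementary basis, and
\[[\mathcal{E}^c_\alpha]f=[\mathcal{E}^0_\alpha]f+c\,Z(f)\qquad\text{for all }f\in\QSym_n.\]
\end{lemma}
\begin{proof}
Since $Z(S)=0$, the map $f\mapsto f-cZ(f)S$ has inverse $f\mapsto f+cZ(f)S$. It fixes every symmetric function and sends $\mathcal{E}^0_\alpha$ to $\mathcal{E}^c_\alpha$, which proves the first claim. The second follows by applying the inverse map and using $[\mathcal{E}^0_\alpha]S=1$.
\end{proof}

\begin{theorem}\label{thm:refinement}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] There is a refinement of the elementary basis in degree $n$, with coefficients in $(1-q)^{-1}\mathbb{Z}[q]$, in which $\chi_G[X;q]$ has coefficients in $\NN[q]$ for every elimination graph $G$ on $[n]$.
\item[(b)] There is a refinement with integer coefficients in which $\LLT_G[X;q+1]$ has coefficients in $\NN[q]$ for every elimination graph $G$ on $[n]$.
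\item[(c)] For $n\ge4$, no refinement that specializes to a basis at $q=1$ has the positivity property in \textup{(a)}, even for interval graphs.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the polynomials $[\mathcal{E}^0_\alpha]\chi_G[X;q]$ and $[\mathcal{E}^0_\alpha]\LLT_G[X;q+1]$, for all $\alpha\vDash n$ and all elimination graphs $G$ on $[n]$. They form a finite subset of $\mathbb{Z}[q]$, and their degrees are at most $N=\binom n2$. Let $C$ be a positive integer bounding the absolute values of all their coefficients.

(a) Take $c=C(1+q+\dots+q^N)/(1-q)$. By Lemma~\ref{lem:shear} and Theorem~\ref{thm:fundamental},
\[[\mathcal{E}^c_\alpha]\chi_G=[\mathcal{E}^0_\alpha]\chi_G+C(1+q)(1+q+\dots+q^N)\,\varphi_G(q).\]
The second summand lies in $\NN[q]$. In degrees $m<\delta(G)$, the first summand has nonnegative coefficients by Theorem~\ref{thm:range} and \eqref{eq:symcoeff}. In degrees $\delta(G)\le m\le N$, the second summand has coefficients at least $C$ by Lemma~\ref{lem:lowest}. So the sum lies in $\NN[q]$.

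(b) Take $c=C$. Then $[\mathcal{E}^c_\alpha]\LLT_G[X;q+1]$ is the sum of $[\mathcal{E}^0_\alpha]\LLT_G[X;q+1]$ and $C$ times \eqref{eq:ZLLT}. The second summand lies in $\NN[q]$, and its coefficients are at least $C$ in degrees $2\le m\le|E|-\delta(G)$. In all other degrees the first summand has nonnegative coefficients, again by Theorem~\ref{thm:range} and \eqref{eq:symcoeff}.

(c) Let $G$ be the interval graph on $[n]$ with edges $(1,2),(1,3),(1,4)$. Its chromatic symmetric function is
\[\chi_G[X;1]=e_1^{\,n-4}\big(4e_4+5e_{(3,1)}-2e_{(2,2)}+e_{(2,1,1)}\big);\]
see \cite{St95}. If a refinement specializes to a basis at $q=1$, then that basis is again a refinement. By \eqref{eq:symcoeff}, the coefficient in $\chi_G[X;q]$ of the element indexed by $(2,2,1^{n-4})$ then takes the value $-2$ at $q=1$. So it is not in $\NN[q]$.
\end{proof}

\begin{example}
For $G=([3],\{(1,2),(1,3)\})$ we have
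\[\chi_G=\mathcal{E}^0_{(2,1)}+q^2\mathcal{E}^0_{(1,2)}+(-1+2q+2q^2)\,\mathcal{E}^0_{(3)}.\]
In degree three the smaller choice $c=1/(1-q)$ is enough, and it gives
\[\chi_G=(2+q)\,\mathcal{E}^c_{(2,1)}+(1+q+q^2)\,\mathcal{E}^c_{(1,2)}+(3q+2q^2)\,\mathcal{E}^c_{(3)}+(1+q)\,\mathcal{E}^c_{(1,1,1)}.\]
\end{example}

\section{Expansions in the $\Psi_\alpha$}\label{sec:psi}

Write $\alpha\preceq\beta$ if $\alpha$ is a concatenation $\gamma^1\gamma^2\cdots$ with $\gamma^i\vDash\beta_i$. In that case set $\pi(\alpha,\beta)=\prod_i\pi(\gamma^i)$, where $\pi(\gamma)=\gamma_1(\gamma_1+\gamma_2)\cdots|\gamma|$. With $z_\alpha=z_{\lambda(\alpha)}$, the type 1 power sums of \cite{BDHMN} are given by
\[\frac{\Psi_\alpha}{z_\alpha}=\sum_{\beta\succeq\alpha}\frac{M_\beta}{\pi(\alpha,\beta)}.\]
They form a basis and satisfy $\sum_{\lambda(\alpha)=\lambda}\Psi_\alpha=p_\lambda$.

For a finite poset $P$, let $K_P$ be the generating function of the weakly order-preserving maps $P\to\mathbb{Z}_{>0}$. Let $\mathcal{O}_\alpha(P)$ be the set of order-preserving surjections $P\to[\ell(\alpha)]$ whose $i$-th fiber has $\alpha_i$ elements and a unique minimal element, for every $i$.

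\begin{lemma}[Alexandersson and Sulzgruber \cite{AS21}]\label{lem:AS}
We have $K_P=\sum_\alpha|\mathcal{O}_\alpha(P)|\,\Psi_\alpha/z_\alpha$.
\end{lemma}
\begin{proof}
Let $Q$ be a poset. Pick an element uniformly at random, delete it together with everything above it, and repeat until nothing is left. The deleted sets, read in reverse, are the fibers of an element of some $\mathcal{O}_\gamma(Q)$. Each such element arises with probability $1/\pi(\gamma)$. Hence
\[\sum_\gamma|\mathcal{O}_\gamma(Q)|/\pi(\gamma)=1.\]

The coefficient of $M_\beta$ on the right side of the lemma is $\sum_{\alpha\preceq\beta}|\mathcal{O}_\alpha(P)|/\pi(\alpha,\beta)$. An element of $\mathcal{O}_\alpha(P)$ with $\alpha\preceq\beta$ amounts to an order-preserving surjection with fiber sizes $\beta$, together with an element of $\mathcal{O}_{\gamma^i}(Q_i)$ for each of its fibers $Q_i$. By the identity above, each such surjection contributes $1$ in total. The number of these surjections is $[M_\beta]K_P$.
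\end{proof}

Now let $G$ be the incomparability graph of a naturally labelled poset on $[n]$. This means that whenever $i<j<k$ and neither $(i,j)$ nor $(j,k)$ is an edge, $(i,k)$ is not an edge. Interval graphs have this property.

We recall the terminology of \cite{SW,DRS} for words with distinct letters in $[n]$.
\begin{itemize}
\item A \emph{$G$-descent} is a pair of consecutive letters that are nonadjacent in $G$, the first being the larger.
\item A \emph{left-to-right $G$-maximum} is a letter that is larger than, and nonadjacent to, all the earlier letters. The first letter is the trivial one.
\item $\mathcal{N}_{G,\alpha}$ is the set of $\sigma\in\mathfrak{S}_n$ whose consecutive segments of lengths $\alpha_1,\alpha_2,\dots$ have no $G$-descent and no nontrivial left-to-right $G$-maximum.
\end{itemize}
A word $\sigma$ on $U\subseteq[n]$ defines an acyclic orientation $\theta(\sigma)$ of $G[U]$, in which every edge points from the earlier letter to the later one. We let $\widetilde{\mathsf{inv}}_G(\sigma)$ be the number of its arcs that point from a larger to a smaller vertex.

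\begin{lemma}\label{lem:normal}
The map $\sigma\mapsto\theta(\sigma)$ is a bijection from the words on $U$ without $G$-descents to the acyclic orientations of $G[U]$. For such a word, the sources of $\theta(\sigma)$ are its left-to-right $G$-maxima.
\end{lemma}
\begin{proof}
Let $\sigma$ have no $G$-descent, and let $a$ be a source, that is, a letter nonadjacent to all the earlier ones. The letter just before $a$, if there is one, is smaller than $a$. If some earlier letter were larger than $a$, there would be consecutive letters $b,b'$ before $a$ with $b>a>b'$. They would be nonadjacent by our assumption on $G$, and so would form a $G$-descent. Hence $a$ is a left-to-right $G$-maximum. The converse is clear.

In particular $\sigma$ begins with the smallest source. Applying this to its suffixes, we see that $\sigma$ is recovered from $\theta(\sigma)$ by repeatedly deleting the smallest source.

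This procedure produces a word without $G$-descents from any acyclic orientation. Indeed, if $a,b$ are consecutive and nonadjacent, then $b$ was already a source when $a$ was deleted, so $a<b$.
\end{proof}

For an acyclic orientation $\theta$ of $G$, let $Q_\theta$ be the sum of $x_\kappa$ over the colorings that strictly decrease along every arc.

\begin{theorem}\label{thm:psi}
Let $G$ be the incomparability graph of a naturally labelled poset on $[n]$. For every acyclic orientation $\theta$ of $G$,
\begin{equation}\label{eq:psi1}
\omega Q_\theta=\sum_{\alpha\vDash n}\frac{\Psi_\alpha}{z_\alpha}\,\#\{\sigma\in\mathcal{N}_{G,\alpha}\mid\theta(\sigma)=\theta\}.
\end{equation}
Consequently
\begin{equation}\label{eq:psi2}
\omega\chi_G[X;q]=\sum_{\alpha\vDash n}\frac{\Psi_\alpha}{z_\alpha}\sum_{\sigma\in\mathcal{N}_{G,\alpha}}q^{\widetilde{\mathsf{inv}}_G(\sigma)}.
\end{equation}
\end{theorem}
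\begin{proof}
Let $P$ be the poset in which $a\le b$ when there is a directed path from $a$ to $b$. Then $Q_\theta$ enumerates the strictly order-reversing maps on $P$. In the fundamental expansions of \cite[Section~7.19]{EC2}, exchanging strict and weak maps complements the descent sets, and dualizing the poset reverses them. Hence $\omega Q_\theta=K_P$.

A word $\sigma\in\mathcal{N}_{G,\alpha}$ with $\theta(\sigma)=\theta$ defines an order-preserving surjection, whose fibers are its segments. For any order-preserving map, a directed path between two elements of a fiber stays inside that fiber. So the minimal elements of a fiber $U$ are the sources of $\theta$ restricted to $G[U]$. Applying Lemma~\ref{lem:normal} to each fiber, we obtain a bijection between these words and $\mathcal{O}_\alpha(P)$. Lemma~\ref{lem:AS} now gives \eqref{eq:psi1}.

Each proper coloring $\kappa$ is counted by exactly one $Q_\theta$, and $|W(\kappa)|$ is the number of arcs of $\theta$ from a larger to a smaller vertex. Summing \eqref{eq:psi1} over $\theta$ with these weights gives \eqref{eq:psi2}.
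\end{proof}

We finish by matching the theorem with the conjectures of \cite{DRS}. For interval graphs, \eqref{eq:psi2} is Conjecture~11.1.

For Dyck graphs the left side of \eqref{eq:psi2} is symmetric, so the inner sum depends only on $\lambda(\alpha)$. This is Conjecture~11.3, and it also recovers the formula of Athanasiadis \cite{At}.

For Conjecture~11.4, let $G$ be an interval graph and $\tau\in\mathfrak{S}_n$. By \cite[Section~6]{DRS}, the forest function $\mathcal{Q}^{(G)}_{\Phi_G(\tau)}$ is the sum of $x_\kappa$ over the proper colorings with the same $G$-coinversions as $\tau$. So it equals $Q_\theta$, where $\theta$ directs each edge towards the endpoint with the smaller value of $\tau$. The condition $\theta(\sigma)=\theta$ says that, on each edge $(i,k)$, we have $\sigma^{-1}(i)<\sigma^{-1}(k)$ exactly when $\tau(i)>\tau(k)$. In the notation of \cite{DRS} this reads $\mathsf{CoInv}_G(\sigma^{-1})=\mathsf{Inv}_G(\tau)$. Thus \eqref{eq:psi1} is Conjecture~11.4.

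\section{Speculative comments}\label{sec:comments}

Theorem~\ref{thm:refinement} has a consequence that does not mention a basis. A combination of the functions $\chi_G[X;q]$ of elimination graphs with coefficients in $\NN[q]$ is $e$-positive as soon as it is symmetric, and the same holds for the functions $\LLT_G[X;q+1]$.

Our bases arise from a very simple one by changing only two elements, and their coefficients have no combinatorial meaning. It would be interesting to know whether a refinement with meaningful coefficients exists. For the chromatic functions, Theorem~\ref{thm:refinement}(c) shows that it would have to be singular at $q=1$.

For Dyck graphs, Hwang \cite{Hw} grouped the functions $Q_\theta$ into flip classes. He proved that each class has a symmetric sum and conjectured that this sum is $e$-positive. In another direction, Haiman \cite{Ha} conjectured a positivity property for the characters of all Kazhdan--Lusztig basis elements. The methods of this article do not decide either conjecture.

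\end{document}
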